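\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zero}{\underline{0}}
\newcommand{\full}{\underline{\top}}

\begin{document}

\title{A Short Proof of Complete Convergence for Multi-Type Additive Growth Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foxall showed that an irreducible, symmetric, translation invariant additive growth model on $\Z^d$, with productive and destructive transitions of finite range, exhibits complete convergence, and that it survives exactly when its upper invariant measure is non-trivial. We give a short and self-contained proof. The block construction of Bezuidenhout and Grimmett is reduced to an estimate on one occupation time followed by three steering moves, and a count of paths replaces the theory of oriented percolation. The types may form any finite lattice.
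\end{abstract}

\section{Introduction}

In the long run, the contact process on $\Z^d$ remembers nothing about its initial state except its chance of survival: its law converges to the corresponding mixture of the empty state and the upper invariant measure. This is the complete convergence theorem, proved for all infection rates by Bezuidenhout and Grimmett \cite{BG}. Foxall \cite{Fox} extended it to a class of additive systems with several active types. Our purpose is to give a simpler proof of Foxall's theorem.

We first describe the models. The set of \emph{types} $F$ is a finite partially ordered set with a join $\vee$, a least element $0$, and a greatest element $\top\neq0$. Types other than $0$ are \emph{active}. Configurations are elements of $F^{\Z^d}$, ordered site by site, and are \emph{finite} if they have finitely many active sites. We write $\zero$ and $\full$ for the two extreme configurations, and $\delta_x(a)$ for the one with $a$ at $x$ and $0$ elsewhere.

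A \emph{local mapping} reads and changes a configuration only on a finite set of sites, its \emph{support}. A model is a family of distinct local mappings other than the identity, each applied at its own positive rate. A \emph{word} is a finite composition of these mappings. We assume the following.
\begin{enumerate}
\item[(H1)] Each mapping $e$ is \emph{additive}: $e(\zero)=\zero$ and $e(\phi\vee\psi)=e(\phi)\vee e(\psi)$. It is also either \emph{productive}, meaning $e(\phi)\geq\phi$ for all $\phi$, or \emph{destructive}, meaning $e(\phi)\leq\phi$ for all $\phi$.
\item[(H2)] The family of mappings and rates is invariant under translations and under reflection in each coordinate. Supports have diameter at most some $r\geq1$ in the supremum norm.
\item[(H3)] (Growth model.) Every finite configuration is sent to $\zero$ by some word.
\item[(H4)] (Irreducibility.) For active $a,b$ and sites $x\neq y$, some word $w$ has $w(\delta_x(a))\geq\delta_y(b)$.
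\end{enumerate}
Let $\eta_t$ be the process and $\sigma(\eta_0)=\P(\eta_t\neq\zero\text{ for all }t)$. The model \emph{survives} if $\sigma(\delta_0(a))>0$ for some $a$. By additivity this is the same as $\sigma(\eta_0)>0$ for some finite $\eta_0$, and by (H4) the choice of active $a$ is immaterial. The law of the process started from $\full$ decreases to the \emph{upper invariant measure} $\nu$.

\begin{theorem}\label{main}
Assume (H1)--(H4). For every initial configuration $\eta_0$,
\[
\eta_t\Rightarrow(1-\sigma(\eta_0))\,\delta_{\zero}+\sigma(\eta_0)\,\nu\qquad\text{as }t\to\infty.
\]
Moreover, the model survives if and only if $\nu\neq\delta_{\zero}$.
\end{theorem}

This is Theorem 1.4 of \cite{Fox}, without the further assumption made there that $F$ is multi-colour. Finite range is not repeated in the statement of that theorem, but it is the setting of its proof. We keep it and make no claim about unbounded range, for which see \cite{BN}. No parameter values are excluded, critical ones in particular, and no symmetry under permutations of the coordinates is required.

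The proof in \cite{Fox}, like the one for the two-stage contact process in \cite{Fox2}, is an outline. It adapts the construction of \cite{BG} to both the model and its dual, and then follows Durrett and Schonmann \cite{DS} to make the two resulting percolation processes meet. The simplest complete treatment we know is Liggett's \cite[Section I.2]{Lig}, written for the basic contact process. Attractive spin systems are treated in \cite{BGray}. More recently, Campailla and Swart \cite{CS} showed without blocks, for the two-stage process on any countable group, that the parameter sets for survival and for $\nu\neq\delta_{\zero}$ have the same interior. That result covers neither the boundary of these sets nor convergence.

We keep the main ideas of \cite{BG}: fully occupied cubes as seeds, the observation that a surviving process must meet the boundary of a large box often, the square root trick, the balancing of the top of the box against its sides, and steering. The simplifications are these.
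\begin{itemize}
\item Contact with the boundary is measured by an occupation time, which is bounded in mean unless a seed appears. There are no well-separated boundary points to select, and no sequence of boxes.
\item The height of the box is the first time at which its sides are likely to be reached, so the top is likely to be reached at earlier heights too. Three moves then give a block of \emph{deterministic} duration.
\item Blocks can therefore be read off the process at fixed times. The path count from Lipschitz percolation \cite{DDGHS} applies to them directly, with no comparison process, stochastic domination theorem or contour argument.
\end{itemize}
The last step, from local survival to complete convergence, is a form of Griffeath's criterion (\cite{Gri}; see \cite[Theorem I.1.12]{Lig}), and is proved here in a few lines. Beyond the graphical construction and textbook probability, the only result we quote is Harris's inequality.

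Section \ref{secgraph} sets up the graphical method and Section \ref{secdual} the dual. Section \ref{secblock} constructs the blocks, Section \ref{seclocal} deduces local survival, and Section \ref{seccomp} proves Theorem \ref{main}. Section \ref{secex} gives two examples.

\section{Graphical method and seeds}\label{secgraph}

Following Harris \cite{Har}, give each mapping $e$ an independent Poisson process of \emph{marks} $(e,t)$ at its rate, and apply $e$ at each of them. Let $\mathcal F_t$ be generated by the marks up to time $t$. By (H2), the total rate $\rho$ of the mappings whose support contains a given site is finite. Comparison with a pure birth process shows that in bounded time a site influences, and is influenced by, only finitely many others. This constructs the process from all initial configurations at once. It is additive, hence monotone, in the initial configuration.

Write $\Lambda_n=[-n,n]^d\cap\Z^d$, and $|\eta|$ for the number of active sites of $\eta$. If $D$ is finite and contains the active sites of $\eta_0$, the process \emph{restricted to $D$}, denoted $\eta^D$, ignores the productive marks whose support is not contained in $D$. Its active sites stay in $D$, it increases with $D$, and $\eta^D\leq\eta$. It depends only on marks whose support meets $D$, so processes restricted to sets at distance more than $r$ from each other are independent.

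Call an event \emph{increasing} if it is preserved by adding productive marks and by deleting destructive ones, and \emph{decreasing} if its complement is increasing. Harris's inequality for Poisson processes \cite[Theorem 20.4]{LP} states that $\P(E\cap E')\geq\P(E)\P(E')$ if $E$ and $E'$ are both decreasing.

\begin{lemma}\label{words}
\begin{enumerate}
\item[(a)] Some word $w$ of destructive mappings has $w(\phi)(0)=0$ for every $\phi$.
\item[(b)] For each finite $\Delta\subset\Z^d$, some word $w$ of productive mappings has $w(\delta_0(a))=\top$ on $\Delta$ for every active $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting the productive letters of a word lowers its output, and deleting the destructive letters raises it. So (H3) gives a destructive word with $w(\delta_0(\top))=\zero$. Since $w(\delta_x(a))\leq\delta_x(a)$ for all $x$ and $a$, additivity gives (a). Likewise (H4), used twice if $y=0$, gives for each active $a$ and each $y\in\Delta$ a productive word with $w(\delta_0(a))(y)=\top$. The composition of all these words satisfies (b).
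\end{proof}

Given $n$, say that $\eta$ has a \emph{seed at $x$} if $\eta=\top$ on $x+\Lambda_n$. Let $I_n$ be $\top$ on $\Lambda_n$ and $0$ elsewhere. To start \emph{from a seed} is to start from a translate of $I_n$.

\begin{lemma}\label{seeds}
Fix $n$. There are $\kappa,c>0$ and $R<\infty$ such that the following hold.
\begin{enumerate}
\item[(a)] If $\eta_0$ is finite, then $\P(\eta_1=\zero)\geq\kappa^{|\eta_0|}$.
\item[(b)] If $\eta_0$ is active at every site of $U$ and $D\supseteq U+\Lambda_R$, then
\[
\P(\eta^D_1\text{ has no seed at any site of }U)\leq\exp(-c|U|).
\]
\item[(c)] Almost surely on survival, $\eta$ has a seed somewhere at some integer time. Almost surely on the event that $\eta$ is active somewhere in a given finite set at infinitely many integer times, it has a seed at any given site at some integer time.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a word, and a box containing the supports of its letters. With positive probability, the marks that meet the box during $(0,1]$ spell exactly this word.

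By Lemma \ref{words}(a), then, the process from $\delta_x(\top)$ is dead at time $1$ with some probability $\kappa>0$. These events are decreasing, so additivity and Harris's inequality give (a).

By Lemma \ref{words}(b), there are $R$ and $p\in(0,1)$ such that, for every active $a$, the process from $\delta_x(a)$ restricted to $x+\Lambda_R$ has a seed at $x$ at time $1$ with probability at least $p$. Some residue class modulo $2R+r+1$ contains at least $|U|/(2R+r+1)^d$ sites of $U$. The trials at these sites are independent, which gives (b).

In (c), at each of the infinitely many integer times concerned, Lemma \ref{words}(b) bounds from below the conditional probability of the required seed one time unit later. The conditional Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{Duality}\label{secdual}

The equivalence of additivity and duality is due to Harris \cite{Har} for two types and to Foxall \cite[Theorems 1.1 and 1.3]{Fox} for several. We include the short order-theoretic argument of Sturm and Swart \cite{SS}.

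The \emph{dual types} are the elements of $F$ with the order reversed. Thus $\top$ is the passive dual type, $0$ is the greatest one, and a dual configuration $\zeta$ is finite if it equals $\top$ outside a finite set. Say that $\eta$ and $\zeta$ are \emph{compatible}, written $\eta\sim\zeta$, if $\eta\not\leq\zeta$. (In \cite{Fox} the dual type $b$ appears as the set $\{a:a\not\leq b\}$.) The symbol $\leq$ always refers to the original order.

\begin{proposition}\label{adjoint}
A local mapping $e$ is additive if and only if there is a local mapping $\tilde e$ with the same support such that
\begin{equation}\label{adj}
e(\phi)\leq\theta\iff\phi\leq\tilde e(\theta)\qquad\text{for all }\phi,\theta.
\end{equation}
In that case $\tilde e$ is additive for the reversed order.
\end{proposition}

\begin{proof}
It suffices to consider configurations on the support. If $e$ is additive, the set $\{\phi:e(\phi)\leq\theta\}$ is non-empty, closed downwards and closed under joins. Take $\tilde e(\theta)$ to be its greatest element. Conversely, \eqref{adj} gives $e(\zero)=\zero$, and it shows that $e(\phi\vee\psi)\leq\theta$ if and only if $e(\phi)\vee e(\psi)\leq\theta$. So $e$ is additive. Reversing the order in \eqref{adj} exchanges the roles of $e$ and $\tilde e$, which gives the last claim.
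\end{proof}

The \emph{dual model} applies $\tilde e$ at the rate of $e$. Write $\tilde\sigma$ for its survival probability. Given $t$ and a finite $\zeta_0$, construct $\zeta_s$, $0\leq s\leq t$, by reading the marks backwards from time $t$. Applying \eqref{adj} at each of the finitely many marks that meet the sites it visits, we find that for each $s\in[0,t]$, almost surely,
\begin{equation}\label{dual}
\eta_t\sim\zeta_0\iff\eta_{t-s}\sim\zeta_s.
\end{equation}
Here $\eta_{t-s}$ is independent of $(\zeta_u)_{u\leq s}$. Taking $\eta_0=\full$ and $s=t\to\infty$ gives
\begin{equation}\label{nu}
\nu\{\eta:\eta\sim\zeta_0\}=\tilde\sigma(\zeta_0).
\end{equation}

\begin{lemma}\label{dualH}
The dual model satisfies (H1)--(H4) for the reversed order.
\end{lemma}

\begin{proof}
If $e$ is productive then $\tilde e(\theta)\leq e(\tilde e(\theta))\leq\theta$. If $e$ is destructive then \eqref{adj} gives $\theta\leq\tilde e(\theta)$. This proves (H1), and (H2) is inherited.

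Relation \eqref{adj} also holds between a word $w$ and the word $\tilde w$ made of the dual letters in reverse order. If $\zeta$ is finite, composing translates of the word in Lemma \ref{words}(a) gives a word with $w(\full)\leq\zeta$. Then $\tilde w(\zeta)=\full$, which is (H3).

Finally, suppose $\zeta(x)\neq\top$ and let $y$ be any site. By Lemma \ref{words}(b), some word has $w(\delta_y(a))(x)=\top$ for all active $a$. By \eqref{adj}, no active $a$ satisfies $a\leq\tilde w(\zeta)(y)$. So $\tilde w(\zeta)(y)=0$, the greatest dual type, which gives (H4).
\end{proof}

\begin{remark}
Additivity alone does not carry (H3) over to the dual: the voter model satisfies (H3), while coalescing random walks do not.
\end{remark}

\section{Block construction}\label{secblock}

Start $\eta$ from $I_n$. For $L\geq n$, let $\xi=\eta^{\Lambda_{3L}}$ and $A=\Lambda_{2L}\setminus\Lambda_L$. Define
\[
\tau=\inf\{s:\xi_s\text{ has a seed at a site of }A\},\qquad
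G_t=\{\xi_t\text{ has a seed at a site of }\Lambda_{2L}\}.
\]
We think of $\{\tau\leq t\}$ as reaching the sides of a spacetime box, and of $G_t$ as reaching its top.

\begin{lemma}\label{exit}
For fixed $n$, $\ \limsup_{\min(L,t)\to\infty}\P(\tau>t,\ G_t^c)\leq1-\sigma(I_n)$.
\end{lemma}

\begin{proof}
Take $L\geq\max(n,r,R)$ and $t>1$. Let $\chi=\eta^{\Lambda_{2L}}\leq\xi$, let $z_s$ be the number of active sites of $\chi_s$ in $A$, and put
\[
Z=|\chi_{t-1}|+\int_0^{t-1}z_s\,ds.
\]
We show that $Z$ is large if the process survives, and that it is small if no seed appears.

Condition on $(\chi_s)_{s\leq t-1}$. The marks that $\chi$ ignores are independent of it, and their supports can meet $\Lambda_{2L}$ only in $A$. So with conditional probability at least $\exp(-\rho\int_0^{t-1}z_s\,ds)$, none of them meets an active site of $\chi$ by time $t-1$. In that case $\eta_{t-1}=\chi_{t-1}$. By Lemma \ref{seeds}(a),
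\[
\P(\eta_t=\zero\mid\chi_s,\ s\leq t-1)\geq\exp(-CZ),\qquad C=\max(\rho,\log(1/\kappa)).
\]
In particular $\P(Z=0)\leq1-\sigma(I_n)$. Let $H$ be the event that $\eta$ dies out, but is alive at time $t-1$ or is at some time active outside $\Lambda_L$. A process that dies out visits a bounded part of spacetime, so $\P(H)\to0$ as $\min(L,t)\to\infty$. Since $\{Z>0,\ \eta_t=\zero\}\subseteq H$, for each $K>0$ we have
\begin{equation}\label{large}
\P(Z\leq K)\leq1-\sigma(I_n)+\exp(CK)\,\P(H).
\end{equation}

Next let $q_s=\P(\tau>s+1\mid\mathcal F_s)$. Lemma \ref{seeds}(b) gives $q_s\leq\exp(-cz_s)\leq1/(1+cz_s)$, so $cz_sq_s\leq1-q_s$. Hence
\[
c\,\E[z_s;\ \tau>s+1]=\E[cz_sq_s;\ \tau>s]\leq\E[1-q_s;\ \tau>s]=\P(s<\tau\leq s+1).
\]
The integral of the right side over $s$ is at most $1$, so $\E[\int_0^{t-1}z_s\,ds;\ \tau>t]\leq1/c$. Lemma \ref{seeds}(b) also gives $\E[|\chi_{t-1}|;\ G_t^c]\leq\sup_{z\geq0}z\exp(-cz)\leq1/c$. Therefore
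\[
\P(Z>K,\ \tau>t,\ G_t^c)\leq\frac{2}{cK}.
\]
Add this to \eqref{large}, let $\min(L,t)\to\infty$, and then let $K\to\infty$.
\end{proof}

\begin{proposition}\label{block}
Suppose the model survives, and let $0<\gamma<1/3$. There are $n$ with $\sigma(I_n)\geq1-\gamma$, an integer $L\geq\max(n,r)$, a time $T>0$, and a vector $v$ of length $L$ along a coordinate axis, with the following property. For every $x\in\Lambda_{2L}+\{-v,0,v\}$, the process started from a seed at $x$ and restricted to $\Lambda_{6L}$ has, with probability at least $1-3\gamma$, a seed at a site of $\Lambda_{2L}$ at time $2T$.
\end{proposition}

\begin{proof}
The event that some finite configuration survives is invariant under spatial translations, so by ergodicity it has probability $1$. It is the increasing union of the events that $I_n$ survives. With $\ell=(d+1)2^d$, we can thus fix $n$ such that $\sigma(I_n)>1-\gamma^\ell$. By Lemma \ref{exit}, there is $t_0>0$ such that $\P(\tau>t,\ G_t^c)\leq\gamma^\ell$ whenever $L,t\geq t_0$.

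For each of the $2^d$ closed orthants $O$, let $G_t^O$ be the event that $\xi_t$ has a seed at a site of $\Lambda_{2L}\cap O$. Let $\tau_i^O$ be the first time at which $\xi$ has a seed at some $y\in\Lambda_{2L}\cap O$ with $|y_i|>L$. The $\ell$ events $G_t^O$ and $\{\tau_i^O\leq t\}$ are increasing, and their union is $G_t\cup\{\tau\leq t\}$. By Harris's inequality, one of them has probability at least $1-\gamma$. By symmetry, the probabilities do not depend on $O$. So for $L,t\geq t_0$, at least one of the following holds:
\begin{enumerate}
\item[(i)] $\P(G_t^O)\geq1-\gamma$ for all $O$;
\item[(ii)] for some $i$, $\P(\tau_i^O\leq t)\geq1-\gamma$ for all $O$.
\end{enumerate}
Fix $L\geq\max(t_0,n,r)$ so large that $\P(\tau\leq2t_0)<1-\gamma$. Since $\xi$ lives in a finite box, Lemma \ref{seeds}(a) shows that it dies out, so (ii) holds for large $t$. Distribution functions are right-continuous, so there is a least $T\geq0$ at which (ii) holds, and $T>2t_0$. Fix an $i$ that satisfies (ii) at time $T$, and let $v$ be $L$ times the $i$th unit vector. By the minimality of $T$, (i) holds for every $t\in[T/2,T)$.

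It remains to steer. From a seed at $x$, always use an orthant $O$ that points towards the origin, so that $x_jy_j\leq0$ for all $y\in O$ and all $j$. For $y\in\Lambda_{2L}\cap O$ we then have $|x_j+y_j|\leq2L$ if $|x_j|\leq2L$, and also if $|x_j|\leq3L$ and $|y_j|>L$.

Start from $x\in\Lambda_{2L}+\{-v,0,v\}$. One move of kind (ii) produces a seed at a site of $\Lambda_{2L}$, at a stopping time $s\in(0,T]$. Follow it by two moves of kind (i), each of duration $T-s/2\in[T/2,T)$ and each started from a seed produced by the move before. This gives a seed at a site of $\Lambda_{2L}$ at time exactly $2T$. By monotonicity and the strong Markov property, each move fails with conditional probability at most $\gamma$. Each is restricted to a translate of $\Lambda_{3L}$ that lies in $\Lambda_{6L}$.
\end{proof}

\section{Local survival}\label{seclocal}

Say that $\eta$ \emph{meets} a set if it is active at some site of that set.

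\begin{proposition}\label{local}
Suppose the model survives, and let $\epsilon>0$. There are $n$ and $N$ such that the process started from $I_n$ satisfies $\P(\eta_t\text{ meets }\Lambda_N)\geq1-\epsilon$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{block} with $\gamma$ small. For $k\in\Z$ and $m\geq0$, call $(k,m)$ \emph{occupied} if $\eta_{2mT}$ has a seed at a site of $kv+\Lambda_{2L}$. Thus $(0,0)$ is occupied. Call $(k,m)\in\Z^2$ \emph{faulty} if $m\geq1$ and it is not occupied, although $(k',m-1)$ is occupied for some $k'$ with $|k'-k|\leq1$.

Given $\mathcal F_{2(m-1)T}$, the point $(k,m)$ can be faulty only if a process started from a known seed and restricted to $kv+\Lambda_{6L}$ fails in the sense of Proposition \ref{block}. For distinct values of $k$ in one residue class modulo $14$, these boxes are at distance at least $2L>r$, so the failures are conditionally independent. Given a finite $W\subset\Z^2$, keep the residue class that contains most of its points and condition successively on the times $2mT$. This gives
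\begin{equation}\label{faults}
\P(\text{every point of }W\text{ is faulty})\leq(3\gamma)^{|W|/14}.
\end{equation}

We now use the path count of \cite{DDGHS}. A \emph{ladder} is a finite path in $\Z^2$, possibly with no steps, that starts on the line $k=0$ and whose steps are of the forms
\[
(k,m)\to(k+1,m)\ \text{ with $(k,m)$ faulty},\qquad(k,m)\to(k-1,m\pm1).
\]
Let $h(m)\geq0$ be the supremum of the $k$ such that some ladder ends at $(k,m)$. Steps of the second form show that $h(m\pm1)\geq h(m)-1$. Suppose $h(0)=0$. Then $h$ is finite and changes by at most $1$ at a time, and no point $(h(m),m)$ is faulty, since otherwise a ladder could go further. By induction, $(h(m),m)$ is occupied for every $m\geq0$. So $(0,m)$ is occupied whenever $h(0)=h(m)=0$.

If $h(m)>0$, take a shortest ladder that ends at some $(k,m)$ with $k>0$, and let $j$ be its number of steps. Its points are distinct and more than half of its steps are of the first form, so it contains at least $j/2$ faulty points. The path is determined by $m$ and its sequence of steps, so there are at most $3^j$ candidates. By \eqref{faults},
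\[
\P(h(m)>0)\leq\beta:=\sum_{j\geq1}3^j(3\gamma)^{j/28}.
\]
Hence $(0,m)$ is occupied with probability at least $1-2\beta$ for every $m\geq0$.

To fill in the other times, choose $N$ so that the process from a seed at any site of $\Lambda_{2L}$ stays in $\Lambda_N$ up to time $2T$ with probability at least $1-\gamma$. That process also survives with probability at least $1-\gamma$. Thus $\P(\eta_t\text{ meets }\Lambda_N)\geq1-2\beta-2\gamma$ for all $t$. This is at least $1-\epsilon$ if $\gamma$ is small enough, because $\beta\to0$ as $\gamma\to0$.
\end{proof}

The blocks move in only one direction, but irreducibility takes care of the others.

\begin{corollary}\label{everywhere}
Let $\epsilon\in(0,1)$ and $N$ be as in Proposition \ref{local}. For every $\eta_0$ and every $x\in\Z^d$,
\[
\liminf_{t\to\infty}\P(\eta_t\text{ meets }x+\Lambda_N)\geq(1-\epsilon)^2\sigma(\eta_0).
\]
\end{corollary}

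\begin{proof}
By Lemma \ref{seeds}(c), with probability at least $\sigma(\eta_0)$ there is a first integer time at which $\eta$ has a seed, say at $y$. By Proposition \ref{local} and the reverse Fatou lemma, with conditional probability at least $1-\epsilon$ the process then meets $y+\Lambda_N$ at infinitely many integer times. By Lemma \ref{seeds}(c) again, the first integer time $M_x$ at which $\eta$ has a seed at $x$ satisfies $\P(M_x<\infty)\geq(1-\epsilon)\sigma(\eta_0)$. Restarting from that seed gives $\P(\eta_t\text{ meets }x+\Lambda_N)\geq(1-\epsilon)\P(M_x\leq t)$.
\end{proof}

\section{Complete convergence}\label{seccomp}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the second assertion. If the model survives, Proposition \ref{local} with $\epsilon=1/2$ and monotonicity give $\nu\{\eta:\eta\text{ meets }\Lambda_N\}\geq1/2$, so $\nu\neq\delta_{\zero}$. Conversely, if $\nu\neq\delta_{\zero}$, then the dual survives by \eqref{nu}. By Lemma \ref{dualH} we may apply Proposition \ref{local} to the dual. This gives a finite $\zeta_0$ and an $N$ such that $\P(I_N\sim\zeta_t)\geq1/2$ for all $t$. By \eqref{dual}, $\sigma(I_N)\geq1/2$, so the model survives.

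If $\nu=\delta_{\zero}$, convergence follows by comparison with the process started from $\full$. So suppose that the model survives. By inclusion--exclusion, the probability of any cylinder event is a finite linear combination of probabilities of events $\{\eta\leq\zeta_0\}$ with $\zeta_0$ a finite dual configuration. In view of \eqref{nu}, it is enough to prove that
\begin{equation}\label{goal}
\lim_{t\to\infty}\P(\eta_t\sim\zeta_0)=\sigma(\eta_0)\,\tilde\sigma(\zeta_0)
\end{equation}
for every such $\zeta_0$. Taking $s=t/2$ in \eqref{dual} gives
\[
\P(\eta_t\sim\zeta_0)\leq\P(\eta_{t/2}\neq\zero)\,\P(\zeta_{t/2}\neq\full)\longrightarrow\sigma(\eta_0)\,\tilde\sigma(\zeta_0).
\]

For the lower bound, take $\epsilon$ and $N$ as in Corollary \ref{everywhere}. Let $M$ be the first integer time at which the dual equals its greatest type $0$ on some translate $Y+\Lambda_N$, with ties broken by a fixed rule. Lemma \ref{seeds}(c), applied to the dual with $n=N$, gives $\P(M<\infty)\geq\tilde\sigma(\zeta_0)$. If $M=m\leq t$ and $Y=y$, and if $\eta_{t-m}$ meets $y+\Lambda_N$, then $\eta_{t-m}\sim\zeta_m$. By \eqref{dual} and independence,
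\[
\P(\eta_t\sim\zeta_0)\geq\sum_{m\leq t}\ \sum_{y\in\Z^d}\P(M=m,\,Y=y)\,\P(\eta_{t-m}\text{ meets }y+\Lambda_N).
\]
Fatou's lemma and Corollary \ref{everywhere} show that the lower limit of the right side is at least $(1-\epsilon)^2\sigma(\eta_0)\tilde\sigma(\zeta_0)$. Letting $\epsilon\to0$ proves \eqref{goal}.
\end{proof}

\section{Examples}\label{secex}

\subsection{Two-stage contact process}
Take $F=\{0<1<2\}$, as in \cite{Kro}. The destructive mappings empty a site, either unconditionally or only if it has type $1$. The productive mappings turn a $1$ into a $2$, or replace $\eta(y)$ by $\eta(y)\vee1$ when $\eta(x)=2$. Give the first three kinds constant positive rates and the last kind rate $\lambda(y-x)$. Theorem \ref{main} applies whenever $\lambda$ is invariant under coordinate reflections and has finite support generating $\Z^d$. The rates along different axes need not agree.

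\subsection{A model that is not multi-colour}
Let $F$ consist of $0$, $\top$ and three incomparable types, any two of which have join $\top$; this set of types appears in \cite[Section 5]{Fox}. Empty each site at rate $1$. For each ordered pair of neighbours $x,y$ and each of the three types $a$, replace $\eta(y)$ by $\eta(y)\vee a$ at rate $\lambda>0$ if $x$ is active. Conditions (H1)--(H4) hold, so Theorem \ref{main} applies directly, with no need to lift to a multi-colour model.

\end{document}
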